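\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Complete monotonicity for inverse powers\\
of connected-spanning-subgraph polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scott and Sokal proved that if $T_G$ is the spanning-tree polynomial of a
series-parallel graph, then $T_G^{-\beta}$ is completely monotone for
$\beta\ge1/2$. We strengthen their theorem, for the same graphs and exponents,
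by replacing $T_G$ with the signed generating polynomial of all connected
spanning subgraphs, whose lowest-degree part is $T_G$. Complete monotonicity
then holds on a box $(0,\lambda)^E$, and this property characterizes
series-parallel graphs at every $\beta\ge1/2$. The side $\lambda$ can be chosen
independently of the graph if and only if $\beta\ge(\sqrt{17}-3)/2$. For the
triangle we find all admissible pairs $(\lambda,\beta)$ with $0<\lambda\le1$.
This solves a problem of Scott and Sokal in that range, and gives the sharp
interpolation between the positivity theorems of Szeg\H{o} and of Askey and
Gasper.
\end{abstract}

\section{Introduction}

Two classical theorems say that an inverse power of a symmetric polynomial in
three variables has nonnegative Taylor coefficients. Szeg\H{o} \cite{Szego},
answering a question of Friedrichs and Lewy, proved this for
\begin{equation}\label{szego}
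 \bigl[(1-z_1)(1-z_2)+(1-z_1)(1-z_3)+(1-z_2)(1-z_3)\bigr]^{-\beta},
 \qquad \beta\ge\tfrac12 .
\end{equation}
Askey and Gasper \cite{AG} (see also \cite{GRZ}) proved it for
\begin{equation}\label{ag}
 (2-z_1-z_2-z_3+z_1z_2z_3)^{-\beta},
 \qquad \beta\ge\beta_\star:=\frac{\sqrt{17}-3}{2}=0.5615\ldots
\end{equation}

Scott and Sokal \cite{SS} recognized in \eqref{szego} the spanning-tree
polynomial $T_G$ of the triangle, and extended Szeg\H{o}'s theorem to other
graphs. A smooth function $f$ is \emph{completely monotone} on an open set if
$(-1)^k\partial_{i_1}\cdots\partial_{i_k}f\ge0$ there, for all $k\ge0$ and all
indices. Their Theorem~1.1 states that $T_G^{-\beta}$ is completely monotone on
$(0,\infty)^E$ when $G=(V,E)$ is series-parallel and $\beta\ge1/2$, and that no
other graph has this property when $1/2<\beta<1$.

They also observed \cite[Section~1.5]{SS} that \eqref{szego} and \eqref{ag} are
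the two ends of a one-parameter family which makes sense for every graph. They
raised the problem of deciding when the members of this family have nonnegative
coefficients, and left it open even for the triangle. Here we extend their
theorem to this family.

\subsection{Connected spanning subgraphs and series-parallel graphs}

Unless stated otherwise, graphs are finite, connected and loopless, and may
have multiple edges. A graph is series-parallel if it has no $K_4$ minor. Let
\[
 C_G(\mathbf v)=\sum_{\substack{A\subseteq E\\ (V,A)\text{ connected}}}
 \ \prod_{e\in A}v_e ,
\]
and put
\begin{equation}\label{defR}
 R_G(\x)=(-1)^{|V|-1}C_G(-\x),\qquad
 P_{G,\lambda}(\z)=\frac{R_G(\lambda(\one-\z))}{R_G(\lambda\one)} .
\end{equation}
We take $0<\lambda\le1$, so that the denominator is positive
(Lemma~\ref{positive}). The problem of \cite{SS} concerns the Taylor
coefficients of $P_{G,\lambda}^{-\beta}$. For the triangle,
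$R_{C_3}=x_1x_2+x_1x_3+x_2x_3-x_1x_2x_3$. Up to constant factors, $\lambda=1$
gives \eqref{ag} and $\lambda\downarrow0$ gives \eqref{szego}.

If $G$ is a tree with multiple edges, then $R_G$ is a product of factors
$1-\prod_e(1-x_e)$, and the coefficients are nonnegative for all $\beta>0$ and
$\lambda\le1$. For the remaining graphs we prove:

\begin{theorem}\label{main}
Let $G=(V,E)$ have a cycle of length at least $3$, and let $\beta>0$. The
following are equivalent:
\begin{itemize}
\item[(a)] $P_{G,\lambda}^{-\beta}$ has nonnegative Taylor coefficients for
some $\lambda\in(0,1]$.
\item[(b)] $R_G^{-\beta}$ is completely monotone on $(0,\lambda)^E$ for some
$\lambda\in(0,1]$.
\item[(c)] $G$ is series-parallel and $\beta\ge1/2$.
\end{itemize}
In this case (a) and (b) hold for every positive
$\lambda\le(2/3)^{|V|-2}/|E|$.
\end{theorem}

The direct half of the Scott--Sokal theorem follows by rescaling, because
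\begin{equation}\label{limit}
 T_G(\x)=\lim_{\epsilon\downarrow0}\epsilon^{1-|V|}R_G(\epsilon\x).
\end{equation}
The stronger property singles out the series-parallel graphs at every
$\beta\ge1/2$. By contrast, $T_G^{-\beta}$ is completely monotone for all
graphs when $2\beta$ is an integer \cite{SS}.

Next we ask whether one value of $\lambda$ can serve for all series-parallel
graphs. The answer changes exactly at the Askey--Gasper exponent.

\begin{theorem}\label{uniform}
\begin{itemize}
\item[(a)] If $\beta\ge\beta_\star$, then $P_{G,\lambda}^{-\beta}$ has
nonnegative Taylor coefficients for every series-parallel graph $G$ and every
$\lambda\in(0,1]$.
\item[(b)] If $0<\beta<\beta_\star$, no $\lambda\in(0,1]$ works for all
series-parallel graphs. More precisely, let $G_r$ be the triangle with each
edge replaced by $r$ parallel edges. There is a constant $K(\beta)$ such that
$P_{G_r,\lambda}^{-\beta}$ has a negative coefficient whenever
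$K(\beta)/r<\lambda\le1$.
\end{itemize}
\end{theorem}

In particular, for $1/2\le\beta<\beta_\star$ the factor $1/|E|$ in
Theorem~\ref{main} has the right order.

\subsection{The triangle}

For $G=C_3$ we find the exact region. Apart from Szeg\H{o}'s condition, the
only obstruction is the coefficient of $z_1z_2z_3$.

\begin{theorem}\label{triangle}
Let $0<\lambda\le1$ and $\beta>0$. Then $P_{C_3,\lambda}^{-\beta}$ has
nonnegative Taylor coefficients if and only if
\begin{equation}\label{region}
 \beta\ge\tfrac12\qquad\text{and}\qquad
 \beta^2(2-\lambda)^3+3\beta(2-\lambda)\ge2 .
\end{equation}
\end{theorem}

Thus the full range $\beta\ge1/2$ persists up to $\lambda=0.8928\ldots$. From
there the threshold follows an algebraic curve to $\beta_\star$.

The result can be restated for Laguerre polynomials. Put $\beta=\alpha+1$ and
$\lambda=3-p$, and use the generating function
$\sum_kL_k^\alpha(t)z^k=(1-z)^{-\alpha-1}e^{-tz/(1-z)}$. We obtain:

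\begin{corollary}
Let $\alpha>-1$ and $2\le p<3$. The integrals
\[
 \int_0^\infty L_k^\alpha(t)L_m^\alpha(t)L_n^\alpha(t)\,t^\alpha e^{-pt}\,dt
 \qquad(k,m,n\ge0)
\]
are all nonnegative if and only if $\alpha\ge-1/2$ and
$(\alpha+1)^2(p-1)^3+3(\alpha+1)(p-1)\ge2$.
\end{corollary}

\subsection{Discussion}

As in \cite{SS}, we build a graph by series and parallel operations, and the
restriction on $\beta$ comes from the series step. On an orthant it is enough
to treat the exponentials $e^{-tx}$, and this is done in \cite{SS} by a
Gaussian integral. On a box one must treat the polynomials $(\mu-x)^n$. The new
ingredient in Theorem~\ref{main} is that this can be done for every
$\beta\ge1/2$, if $\mu$ is allowed to grow by a factor $3/2$
(Lemma~\ref{series}(a)). The Askey--Gasper theorem says that no growth is
needed when $\beta\ge\beta_\star$, and Theorem~\ref{uniform}(a) is a short
deduction from it.

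\medskip\noindent{\bf The Brown--Colbourn property.}
Nonnegativity of the coefficients forces $R_G$ to be nonvanishing when
$|x_e-\lambda|<\lambda$ for all $e$. This is the multivariate Brown--Colbourn
property, which Royle and Sokal \cite{RS} showed to characterize
series-parallel graphs. Our exclusion of all other graphs rests on their $K_4$
counterexample, which we reproduce.

\medskip\noindent{\bf Related work.}
Koornwinder \cite{Ko} proved nonnegativity for $G=C_4$, $\lambda=2$ and
$\beta\ge1$. Symmetric multiaffine denominators at $\beta=1$ are studied in
\cite{Straub,SZ}. Recent work on the questions of \cite{SS} concerns
homogeneous polynomials. Salazar \cite{Sal} proved that $T_G^{-\beta}$ is
completely monotone when $G$ has treewidth at most $k$ and $\beta>(k-1)/2$. Wei
\cite{Wei} proved that every exponent $\beta\ge4096n^2$ is admissible for every
hyperbolic polynomial in $n$ variables. These results do not apply to $R_G$.

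\medskip
We leave two questions unanswered.

\begin{problem}
For $1/2\le\beta<\beta_\star$, can the factor $(2/3)^{|V|-2}$ in
Theorem~\ref{main} be replaced by a constant?
\end{problem}

\begin{problem}
Determine the admissible exponents for the triangle when $\lambda>1$.
\end{problem}

\subsection{Plan of this paper}

Section~\ref{boxes} relates Taylor coefficients, complete monotonicity and
zeros. Section~\ref{constructions} treats the series and parallel operations.
Theorems~\ref{main} and \ref{uniform} are proved in Section~\ref{graphs}, and
Theorem~\ref{triangle} in Section~\ref{sec.triangle}.

\section{Complete monotonicity on boxes}\label{boxes}

For a smooth function on an open box, complete monotonicity is equivalent to
the corresponding sign conditions on finite differences. Hence a smooth
pointwise limit of completely monotone functions is completely monotone.
Products and nonnegative linear combinations also preserve the property.

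\begin{lemma}\label{positive}
$R_G>0$ on $(0,1]^E$.
\end{lemma}

\begin{proof}
Allow loops and disconnected graphs for the moment; $R_G=0$ if $G$ is
disconnected. If $e$ is a loop, then $R_G=(1-x_e)R_{G\setminus e}$. Otherwise
\begin{equation}\label{delcon}
 R_G=R_{G\setminus e}+x_eR_{G/e}.
\end{equation}
By induction, $R_G\ge0$ on $[0,1]^E$ for every graph. So deleting a non-loop
edge cannot increase $R_G$. If $G$ is loopless and $T$ is a spanning tree, it
follows that $R_G\ge\prod_{e\in T}x_e$.
\end{proof}

\begin{lemma}\label{equiv}
Let $0<\lambda\le1$ and $\beta>0$. Then $P_{G,\lambda}^{-\beta}$ has
nonnegative Taylor coefficients if and only if $R_G^{-\beta}$ is completely
monotone on $(0,\lambda)^E$. In this case the same holds for every smaller
positive $\lambda$, and $R_G(\x)\ne0$ whenever $|x_e-\lambda|<\lambda$ for all
$e$.
\end{lemma}

\begin{proof}
Complete monotonicity gives nonnegative coefficients on letting
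$\x\to\lambda\one$.

Conversely, suppose that the coefficients are nonnegative. The function
$t\mapsto P_{G,\lambda}(t\one)^{-\beta}$ is analytic along $[0,1)$ by
Lemma~\ref{positive}. By Pringsheim's theorem its radius of convergence is at
least $1$. The multivariate series therefore converges on the open unit
polydisc, and termwise differentiation gives complete monotonicity.

If $P_{G,\lambda}$ had a zero in the polydisc, follow the segment from the
origin to that point until the first zero is reached. The sum of the series
would be unbounded along this segment, which is impossible.
\end{proof}

\section{Constructions}\label{constructions}

\subsection{The series kernel}

We begin with a fact in one variable.

\begin{lemma}\label{onevar}
If $\sigma>0$ and $M\ge0$ is an even integer, then
\[
 e^{2t}\int_0^\infty(\xi-t)^M\xi^{\sigma-1}e^{-\xi}\,d\xi
\]
has nonnegative Taylor coefficients in $t$.
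\end{lemma}

\begin{proof}
The function equals $\Gamma(\sigma)\,M!\,[u^M]\,e^{(2-u)t}(1-u)^{-\sigma}$. So
we must show that $b_n=[u^M](2-u)^n(1-u)^{-\sigma}$ is nonnegative for every
$n\ge0$. The substitution $u=2w/(1+w)$ in Cauchy's formula gives
\[
 b_n=2^{n-M}\,[w^M]\,(1+w)^{M-1-n}\Bigl(\frac{1+w}{1-w}\Bigr)^{\sigma}.
\]
If $n\le M-1$, both factors have nonnegative coefficients, since the second is
$\exp(2\sigma\artanh w)$. Otherwise let $j=n+1-M>0$. The even part of the
product is then
\[
 (1-w^2)^{-j/2}\cosh\bigl((2\sigma-j)\artanh w\bigr),
\]
which has nonnegative coefficients. As $M$ is even, $b_n\ge0$.
\end{proof}

\begin{lemma}\label{series}
Put $x_i=1-z_i$. For every integer $n\ge0$, the function
\begin{equation}\label{kernel}
 (x_1+x_2)^{-\beta}\Bigl(c-\frac{x_1x_2}{x_1+x_2}\Bigr)^n
\end{equation}
has nonnegative Taylor coefficients in $z_1,z_2$ in each of the cases
\begin{itemize}
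\item[(a)] $\beta\ge1/2$ and $c=3/2$;
\item[(b)] $\beta\ge\beta_\star$ and $c=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $(2-z_1-z_2)^{-(\beta-1/2)}$ has nonnegative coefficients, we may take
$\beta=1/2$. Multiply \eqref{kernel} by $(4r^2)^n/n!$ and sum over $n$. By the
Gaussian identity used in \cite[Lemma~3.7]{SS}, the result is
\[
 \frac{e^{6r^2}}{\sqrt\pi}\int_{-\infty}^\infty
 e^{-x_1(s+r)^2-x_2(s-r)^2}\,ds .
\]
By symmetry it is enough to consider the coefficient of $z_1^kz_2^m$ with
$k\ge m$. This coefficient is
\begin{equation}\label{coefficient}
 \frac{e^{4r^2}}{\sqrt\pi\,k!\,m!}\int_{-\infty}^\infty
 (s^2-r^2)^{2m}(s+r)^{2(k-m)}e^{-2s^2}\,ds ,
\end{equation}
and we need its expansion in powers of $r^2$ to be nonnegative.

Expand $(s+r)^{2(k-m)}$. The odd powers of $s$ integrate to zero. With $t=2r^2$
and $\xi=2s^2$, the expression \eqref{coefficient} becomes a nonnegative linear
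combination of the functions
\[
 t^{k-m-l}\,e^{2t}\int_0^\infty(\xi-t)^{2m}\xi^{l-1/2}e^{-\xi}\,d\xi ,
 \qquad 0\le l\le k-m .
\]
Lemma~\ref{onevar} applies to each of them.

(b) For $c=1$, the function \eqref{kernel} is
$(2-z_1-z_2)^{-\beta-n}(1-z_1z_2)^n$. This is a positive multiple of the
coefficient of $z_3^n$ in \eqref{ag}.
\end{proof}

\subsection{Two-terminal networks}

A \emph{network} $H$ is a graph with two distinct marked vertices, its
terminals. Let $Q_H(\x)$ be $(-1)^{|V(H)|-2}$ times the sum of
$\prod_{e\in A}(-x_e)$ over the spanning subgraphs $A$ that have exactly two
components, one containing each terminal. Put $X_H=R_H/Q_H$. For a single edge,
$Q_H=1$ and $X_H=x_e$.

Suppose that $H$ is composed of two networks $H_1,H_2$. Sorting subgraphs
according to which parts connect their terminals gives the usual rules:
\begin{align}
 \text{parallel:}\quad & Q_H=Q_1Q_2, & X_H&=X_1+X_2-X_1X_2;\label{par}\\
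 \text{series:}\quad & Q_H=Q_1Q_2(X_1+X_2), &
 X_H&=\frac{X_1X_2}{X_1+X_2}.\label{ser}
\end{align}
Similarly, if $G'$ is obtained from $G$ by replacing an edge $e$ with $H$, then
\begin{equation}\label{replace}
 R_{G'}=Q_HR_{G\setminus e}+R_HR_{G/e}=Q_H\,R_G\big|_{x_e=X_H}.
\end{equation}

Fix $\beta$ and $\lambda$, and let $0<\mu\le1$. We call $H$ \emph{$\mu$-good} if
$Q_H>0$ and $0<X_H\le\mu$ on $(0,\lambda)^{E(H)}$, and all the functions
\[
 Q_H^{-\beta}(\mu-X_H)^n\qquad(n=0,1,2,\ldots)
\]
are completely monotone there. A single edge is $\lambda$-good. By the binomial
theorem, a $\mu$-good network is $\mu'$-good whenever $\mu\le\mu'\le1$.

\begin{proposition}\label{good}
\begin{itemize}
\item[(a)] If $H_i$ is $\mu_i$-good for $i=1,2$, their parallel composition is
$(\mu_1+\mu_2-\mu_1\mu_2)$-good.
\item[(b)] Let $\beta,c$ be as in either case of Lemma~\ref{series}, and let
$c\mu\le1$. If $H_1,H_2$ are $\mu$-good, their series composition is
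$c\mu$-good.
\item[(c)] If $H$ is $\mu$-good, then $R_H^{-\beta}$ is completely monotone on
$(0,\lambda)^{E(H)}$.
\end{itemize}
\end{proposition}

\begin{proof}
In (a) and (b), the required bounds on $Q_H$ and $X_H$ follow from \eqref{par}
and \eqref{ser}.

(a) Put $Y_i=\mu_i-X_i$ and $\mu=\mu_1+\mu_2-\mu_1\mu_2$. Then
\[
 \mu-X_H=(1-\mu_2)Y_1+(1-\mu_1)Y_2+Y_1Y_2 .
\]
So $Q_H^{-\beta}(\mu-X_H)^n$ is a nonnegative combination of the completely
monotone functions $(Q_1^{-\beta}Y_1^k)(Q_2^{-\beta}Y_2^m)$.

(b) The function \eqref{kernel} is analytic on the open unit bidisc. Let
$a_{km}\ge0$ be its Taylor coefficients. By \eqref{ser},
\[
 Q_H^{-\beta}(c\mu-X_H)^n=\mu^{n-\beta}\sum_{k,m\ge0}a_{km}\,
 Q_1^{-\beta}\Bigl(1-\frac{X_1}{\mu}\Bigr)^k\,
 Q_2^{-\beta}\Bigl(1-\frac{X_2}{\mu}\Bigr)^m .
\]
The series converges on the box, and each term is completely monotone.

(c) Write $R_H^{-\beta}=Q_H^{-\beta}[\mu-(\mu-X_H)]^{-\beta}$ and use the
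binomial series.
\end{proof}

\section{Application to graphs}\label{graphs}

\subsection{The obstruction $K_4$}

The following lemma is due to Royle and Sokal \cite{RS}.

\begin{lemma}\label{K4}
If $G$ is not series-parallel, then for every $\lambda>0$ the polynomial $R_G$
has a zero with $|x_e-\lambda|<\lambda$ for all $e$.
\end{lemma}

\begin{proof}
The disc in question is $\{x:|x|^2<2\lambda\operatorname{Re}x\}$. First let
$G=K_4$. Give two disjoint edges the weight $x$ and the other four the weight
$y$. Then
\[
 R_{K_4}=4y^3-y^4+2x(2y-y^2)^2+x^2\bigl(1-(1-y)^4\bigr).
\]
The discriminant in $x$ is $-16y^5+O(y^6)$, so the roots are
$x=-y\pm\frac i2y^{3/2}+O(y^2)$. Take $y=i\epsilon+\epsilon^{7/4}$ and let
$\epsilon\downarrow0$. One root has $|x|\sim\epsilon$ and
$\operatorname{Re}x\sim\epsilon^{3/2}/(2\sqrt2)$. For small $\epsilon$, both $x$
and $y$ lie in the disc.

Next let $G$ be a subdivision of $K_4$. A path of $\ell$ edges, each of weight
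$\ell x$, has $X_H=x$. By \eqref{replace}, a zero of $R_{K_4}$ for the parameter
$\lambda/|E|$ gives the required zero of $R_G$.

A general graph that is not series-parallel contains a subdivision $G_0$ of
$K_4$. Extend $G_0$ to a connected spanning subgraph $G_1$ by adding bridges.
Then $R_{G_0}$ divides $R_{G_1}$, and $R_{G_1}\not\equiv0$ is the limit of $R_G$
as the remaining weights decrease to $0$. Hurwitz's theorem completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and \ref{uniform}}

The polynomial $R_G$ factors over the blocks of $G$. Every block of a
series-parallel graph, with suitable terminals, can be built from single edges
by series and parallel compositions \cite{Duffin}. So for the positive
statements it suffices to treat networks built in this way.

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{equiv} shows that (a) and (b) are equivalent. Suppose that they
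hold. Then $G$ is series-parallel by Lemmas~\ref{equiv} and \ref{K4}. By
\eqref{limit}, $T_G^{-\beta}$ is completely monotone on $(0,\infty)^E$. For
$0<\beta<1/2$ this happens only if $G$ has no $K_3$ minor
\cite[Theorem~7.10]{SS}. Hence $\beta\ge1/2$.

Now assume (c), and let $\lambda\le(2/3)^{|V|-2}/|E|$. For each network $H$ that
occurs in the construction of a block, put
\[
 \mu(H)=(3/2)^{|V(H)|-2}\,|E(H)|\,\lambda\le1 .
\]
We show by induction that $H$ is $\mu(H)$-good. This holds for an edge. For a
parallel composition we have $\mu(H_1)+\mu(H_2)\le\mu(H)$, and
Proposition~\ref{good}(a) applies. For a series composition each part has fewer
vertices than $H$, so both parts are $\frac23\mu(H)$-good, and
Proposition~\ref{good}(b) applies with $c=3/2$. Proposition~\ref{good}(c) now
gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
(a) By Proposition~\ref{good} with $c=1$, every network built from edges by
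series and parallel compositions is $1$-good. Apply Proposition~\ref{good}(c)
and Lemma~\ref{equiv}.

(b) Let $\Phi(z_1,z_2,z_3)$ be the function in \eqref{ag}, now with
$\beta<\beta_\star$. Then
\[
 \partial_1\partial_2\partial_3\Phi(0,0,0)
 =2^{-\beta-3}\beta(\beta^2+3\beta-2)<0 .
\]
So there is $\eta\in(0,1)$ such that
$\partial_1\partial_2\partial_3\Phi(t,t,t)<0$ for $0\le t<\eta$.

Denote the weights in the $j$th parallel class of $G_r$ by
$x_{j1},\ldots,x_{jr}$. By \eqref{par} and \eqref{replace},
$R_{G_r}^{-\beta}$ is $\Phi$ evaluated at $z_j=\prod_i(1-x_{ji})$. When all
weights equal $x\in(0,1)$, we get
\[
 -\frac{\partial^3R_{G_r}^{-\beta}}{\partial x_{11}\partial x_{21}\partial x_{31}}
 =(1-x)^{3r-3}\,\partial_1\partial_2\partial_3\Phi(t,t,t),\qquad t=(1-x)^r .
\]
This is negative if $x>r^{-1}\log(1/\eta)$. By Lemma~\ref{equiv} we may take
$K(\beta)=\log(1/\eta)$.
\end{proof}

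\section{The triangle}\label{sec.triangle}

The notation of this section is independent of the preceding ones. Put
\[
 \rho=\frac1{2-\lambda}\in(\tfrac12,1],\qquad \kappa=1+\rho,\qquad
 \Delta=\kappa(2\rho-1),\qquad \delta=2\beta-1 .
\]
The substitution $z_i=\kappa s_i$ turns $P_{C_3,\lambda}$ into
\begin{equation}\label{Ps}
 P=1-(s_1+s_2+s_3)+(1-\rho^2)(s_1s_2+s_1s_3+s_2s_3)+\kappa\Delta\,s_1s_2s_3 .
\end{equation}
Equivalently $P=\det(I-K\operatorname{diag}(s_1,s_2,s_3))$, where $K$ has
diagonal entries $1$ and off-diagonal entries $-\rho$. Let $F=P^{-\beta}$, and
let $F_{k,m,n}$ be its Taylor coefficients. Direct expansion gives
\begin{equation}\label{F111}
 F_{1,1,1}=\beta(\beta^2+3\beta\rho^2-2\rho^3).
\end{equation}
The second condition in \eqref{region} says exactly that $F_{1,1,1}\ge0$.

We first reduce the problem to the coefficients nearest the diagonal. We then
derive recurrences for these, and prove their nonnegativity by induction.

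\subsection{Reduction to the diagonal}

As in \cite{GRZ}, we use a first-order differential identity.

\begin{lemma}\label{diagonal}
If $F_{n,n,n}$, $F_{n+1,n,n}$ and $F_{n+1,n+1,n}$ are nonnegative for all
$n\ge0$, then all coefficients of $F$ are nonnegative.
\end{lemma}

\begin{proof}
The polynomial $P$, and hence also $F$, satisfies
\[
 (\partial_1-\partial_2)F=h(s_3)\,(s_1\partial_1-s_2\partial_2)F,\qquad
 h(s)=\frac{1-\rho^2+\kappa\Delta s}{1-(1-\rho^2)s} .
\]
The Taylor coefficients $h_j$ of $h$ are nonnegative, and
\[
 (k+1)F_{k+1,m,n}=(m+1)F_{k,m+1,n}+(k-m)\sum_{j=0}^nh_jF_{k,m,n-j}.
\]
By symmetry, this identity with $k>m$ applies to every coefficient having two
indices that differ by at least $2$. Now use induction on the sum of the
indices and, for a fixed sum, on the sum of their squares.
\end{proof}

\subsection{Gaussian moments}

Suppose for the moment that $2\beta$ is a positive integer and $-1<\rho<1/2$.
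Let $X,Y,Z\in\mathbb R^{2\beta}$ be centered Gaussian vectors whose coordinate
triples are independent with covariance $K$. Write
\[
 x=|X|^2,\quad y=|Y|^2,\quad z=|Z|^2,\quad
 a=Y\cdot Z,\quad b=X\cdot Z,\quad c=X\cdot Y .
\]
By Wick's formula, the expectation $\av{g}$ of a polynomial $g$ in these six
quantities is a polynomial in $\beta$ and $\rho$. We use this polynomial to
define $\av{g}$ for all real $\beta$ and $\rho$. The resulting functional need
not be positive. It is invariant under permutations of $X,Y,Z$, and every
polynomial identity between moments extends from the Gaussian case. In
particular,
\[
 \av{e^{(s_1x+s_2y+s_3z)/2}}=F,\qquad
 \av{x^ky^mz^n}=2^{k+m+n}\,k!\,m!\,n!\,F_{k,m,n}.
\]

\begin{lemma}\label{minor}
If $\beta\ge1/2$ and $1/2<\rho\le1$, then $\av{x^ky^mz^n(xy-c^2)}\ge0$ for all
$k,m,n\ge0$.
\end{lemma}

\begin{proof}
In the Gaussian case, the weight $e^{(s_1x+s_2y+s_3z)/2}$ changes the covariance
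to $(K^{-1}-\operatorname{diag}s)^{-1}$. The mean of $xy-c^2$ is
$2\beta(2\beta-1)$ times the leading $2\times2$ minor of the covariance. By
Jacobi's identity this minor is $(1-\rho^2+\kappa\Delta s_3)/P$. Hence, for all
$\beta$ and $\rho$,
\[
 \av{(xy-c^2)\,e^{(s_1x+s_2y+s_3z)/2}}
 =2\beta\delta\,(1-\rho^2+\kappa\Delta s_3)\,P^{-\beta-1}
\]
as formal power series. Since $\beta+1>\beta_\star$, the right-hand side has
nonnegative coefficients by Theorem~\ref{uniform}(a).
\end{proof}

For $n\ge0$ put $\omega=(xyz)^n$ and
\begin{gather*}
 N=2n,\qquad L=N+2,\qquad M=N+1+\delta,\\
 \theta=(2\rho-1)(M+2L)-\kappa L=(5\rho-4)N+8\rho-7+(2\rho-1)\delta .
\end{gather*}
Define
\begin{gather*}
 U=\av{\omega},\qquad V=\av{\omega x},\qquad W=\av{\omega xy},\\
 S=-\av{\omega c},\qquad T=\av{\omega xa},\qquad
 \gamma=\kappa^{-1}\av{\omega(bc-xa)} .
\end{gather*}
A subscript $+$ or $-$ means that $n$ is replaced by $n+1$ or $n-1$. By
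Lemma~\ref{diagonal}, our task is to show that $U,V,W\ge0$ for every $n$.

\begin{lemma}\label{recurrences}
For $1/2<\rho\le1$ and $n\ge0$,
\begin{align}
 2\rho S&=(1-\rho)V+\Delta MU,\label{r1}\\
 T&=(2\rho-1)MS-2\rho\gamma,\label{r2}\\
 W&=(1-\rho^2)MV+\rho\kappa LS-\rho T,\label{r3}\\
 U_+&=(1-\rho^2)M^2V-\rho M\theta S+2\rho^2(M+2L)\gamma,\label{r4}\\
 V_+&=\bigl(M+2+(1-\rho)L\bigr)U_++\Delta LMW\label{r5}\\
    &=(M+2+2\rho^2L)U_++2\rho\Delta L^2T,\label{r6}\\
 \gamma_+&=\delta S_++\frac L\rho\Bigl[(1-\rho)\av{\omega xz(xy-c^2)}
     +\Delta\delta U_++\Delta LJ\Bigr],\label{r7}
\end{align}
where
\begin{equation}\label{r8}
 J:=\av{\omega z(xy-c^2)}=\kappa^2L\gamma-\rho^{-1}(1-\rho^2)\,\delta T .
\end{equation}
\end{lemma}

\begin{proof}
Gaussian integration by parts gives, for a polynomial vector field $\f$,
\begin{align}
 \av{((1-\rho)X+\rho Y+\rho Z)\cdot\f}&=-\Delta\av{\dv_X\f},\label{ibp1}\\
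 \av{X\cdot\f}&=\av{\dv_X\f-\rho\dv_Y\f-\rho\dv_Z\f}.\label{ibp2}
\end{align}
Put $T'=\av{\omega bc}=T+\kappa\gamma$, and
\[
 A_1=\av{\omega xc},\quad A_2=\av{\omega xyb},\quad
 A_3=\av{\omega xa^2},\quad A_4=\av{\omega xac}.
\]
Applying \eqref{ibp1} to the fields on the left below, and using symmetry, we
obtain
\[
\begin{array}{rll}
 \text{(i)}&\omega X:&(1-\rho)V-2\rho S=-\Delta MU,\\
 \text{(ii)}&\omega aX:&(1-\rho)T+2\rho T'=\Delta MS,\\
 \text{(iii)}&\omega yX:&(1-\rho)W+\rho A_1+\rho T=-\Delta MV,\\
 \text{(iv)}&\omega xY:&(1-\rho)A_1+\rho W+\rho T=\Delta LS,\\
 \text{(v)}&\omega yzX:&(1-\rho)U_++2\rho A_2=-\Delta MW,\\
 \text{(vi)}&\omega xyZ:&A_2+\rho U_+=-\Delta LT,\\
 \text{(vii)}&\omega xaY:&(1-\rho)A_4+\rho A_2+\rho A_3=-\Delta LT',\\
 \text{(viii)}&\omega ybX:&(1-\rho)A_2+\rho A_4+\rho A_3=-\Delta(M+1)T.
\end{array}
\]
Equations (i) and (ii) give \eqref{r1} and \eqref{r2}. Eliminating $A_1$ from
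(iii) and (iv) gives \eqref{r3}. Eliminating $A_2$ from (v) and (vi) gives
$U_+=MW-2\rho LT$, which becomes \eqref{r4} on inserting \eqref{r3} and
\eqref{r2}.

Equation \eqref{ibp2} with $\f=\omega_+X$ reads $V_+=(M+2)U_+-2\rho LA_2$. With
(v) it gives \eqref{r5}, and with (vi) it gives \eqref{r6}.

Eliminating $A_4$ from (vii) and (viii) gives
\[
 A_2+\rho A_3=-\kappa\bigl[\rho LT'-(1-\rho)(M+1)T\bigr].
\]
Subtract this from (vi), and use $J=U_+-A_3$ and $M+1=L+\delta$. The result is
\eqref{r8}.

Finally let $I=\av{\omega xz(ac-yb)}$. Equation \eqref{ibp2} with
$\f=\omega_+aX$ reads
\[
 T_+=\bigl(2\rho(L+1)-M-2\bigr)S_+-2\rho LI .
\]
Comparison with \eqref{r2} at $n+1$ shows that $\gamma_+=\delta S_++LI$.
Equation \eqref{ibp1} with $\f=\omega xz(yX-cY)$ reads
\[
 (1-\rho)\av{\omega xz(xy-c^2)}-\rho I=-\Delta(LJ+\delta U_+).
\]
These two facts give \eqref{r7}.
\end{proof}

\subsection{Proof of Theorem~\ref{triangle}}

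Necessity follows from Theorem~\ref{main} and \eqref{F111}. For
$\beta\ge\beta_\star$, sufficiency is contained in Theorem~\ref{uniform}(a). So
let $1/2\le\beta<\beta_\star$. By Lemma~\ref{equiv} we need only treat the
largest $\lambda$ allowed by \eqref{region}. Then $\rho$ is the unique positive
root of $\phi(t)=t^2(2t-3\beta)-\beta^2$. We have $\phi(0.9)<0<\phi(1)$. Also
\[
 \phi(0.904+0.8\delta)=(0.904+0.8\delta)^2(0.308+0.1\delta)-\tfrac14(1+\delta)^2>0,
\]
since this polynomial in $\delta$ has positive coefficients. Therefore
\begin{equation}\label{ranges}
 0\le\delta\le\tfrac18,\qquad 0.9\le\rho\le\min(1,\,0.904+0.8\delta),\qquad
 1.52\le\Delta\le2 .
\end{equation}
In particular $\theta>0$ and $M\le L$ for all $n$, and $2\kappa\Delta\ge5.7$.

We prove by induction on $n$ that
\begin{equation}\label{hyp}
 U,\ V,\ U_+\ge0\qquad\text{and}\qquad
 \gamma\ge\delta(N+1)\max(S,V/2).
\end{equation}
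These inequalities imply $S\ge0$ by \eqref{r1}, and $\gamma\ge0$. They then give
$T\le\kappa LS$ by \eqref{r2}, and so $W\ge0$ by \eqref{r3}. Thus \eqref{hyp}
will prove the theorem.

For $n=0$ we have $U=1$, $V=2\beta$, $S=2\beta\rho$ and $\gamma=\delta S$.
Moreover $U_+=0$ by the choice of $\rho$. So \eqref{hyp} holds.

Let $n\ge1$, and assume \eqref{hyp} for $n-1$. Then $U,W_-\ge0$, so $V\ge0$ by
\eqref{r5} and $S\ge0$ by \eqref{r1}. Since $N\ge2$, we have
\[
 L_-=N,\quad M_-\le\tfrac98(N-1),\quad M_-^2\le N(N-1),\quad
 M\le\tfrac{25}{16}N,\quad N+1\le\tfrac32N .
\]

\medskip\noindent\emph{Step 1: growth of $\gamma$.}
By \eqref{r2} and the induction hypothesis,
\begin{equation}\label{Tbounds}
 T_-\ge-2\rho\gamma_-,\qquad \delta T_-\le\tfrac98\rho\gamma_- .
\end{equation}
So \eqref{r8} gives
$J_-\ge[\kappa^2-(1-\rho^2)]N\gamma_-=2\rho\kappa N\gamma_-$. The other terms in
\eqref{r7} are nonnegative, by Lemma~\ref{minor} and $S,U\ge0$. Hence
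\begin{equation}\label{growth}
 \gamma\ge2\kappa\Delta N^3\gamma_-\ge5.7N^3\gamma_- .
\end{equation}

\medskip\noindent\emph{Step 2: the last inequality in \eqref{hyp}.}
Drop the negative term in \eqref{r4} at $n-1$, and use $1-\rho^2\le0.19$. This
gives
\begin{equation}\label{Ubound}
 \delta U\le\Bigl(0.38\,\frac{M_-^2}{N-1}+6N\delta\Bigr)\gamma_-
 \le1.13N\gamma_- .
\end{equation}
Now \eqref{r6} and \eqref{Tbounds} give
\[
 \delta V\le(4.03+2.25\rho\Delta)N^2\gamma_-\le\tfrac83\kappa\Delta N^2\gamma_- .
\]
By \eqref{growth}, $\delta(N+1)V/2\le\gamma$. Next, \eqref{r1} gives
$S\le V/18+MU$, so
\[
 \delta(N+1)S\le\gamma/9+2.7N^3\gamma_-\le\gamma .
\]

\medskip\noindent\emph{Step 3: $U_+\ge0$.}
Put
\[
 B=2\kappa M-\theta=(6-3\rho)N+9-6\rho+3\delta ,
\]
so that $0<B\le5.3N$. Inserting \eqref{r1} into \eqref{r4}, we get
\[
 \frac{2U_+}{M}=(1-\rho)BV-\Delta M\theta U+4\rho^2\Bigl(1+\frac{2L}M\Bigr)\gamma .
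\]
By \eqref{r6}, \eqref{Tbounds}, \eqref{growth} and $2\rho^2\le\kappa$,
\[
 V\ge(M+2\rho^2N)U-4\rho^2\Delta N^2\gamma_-\ge(M+2\rho^2N)U-\gamma/N .
\]
Since $12\rho^2-(1-\rho)B/N\ge9$, it follows that
\begin{equation}\label{last}
 \frac{2U_+}{M}\ge9\gamma-\Psi U,\qquad
 \Psi:=\Delta M\theta-(1-\rho)B(M+2\rho^2N).
\end{equation}
From \eqref{growth} and \eqref{Ubound} we have $\gamma\ge5\delta N^2U$. So it
suffices to show that $\Psi\le45\delta N^2$.

Let $\theta_0=0.52N+0.232$. By \eqref{ranges},
$\theta\le\theta_0+(4N+7.4)\delta$, and for $N\ge2$ this gives
\[
 M\theta\le(N+1)\theta_0+12.4\,\delta N^2 .
\]
Also $\Delta\le\min(2,\,1.539+4\delta)$ and $(N+1)\theta_0\le0.96N^2$. Therefore
\begin{equation}\label{first}
 \Delta M\theta\le0.801N^2+1.158N+0.358+29\,\delta N^2 .
\end{equation}
For $0.9\le\rho\le1$, a comparison of the coefficients of $N^2$, $N$ and $1$
shows that
\[
 B(M+2\rho^2N)\ge\bigl((6-3\rho)N+9-6\rho\bigr)\bigl((1+2\rho^2)N+1\bigr)
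 \ge8.64N^2+12N+3 .
\]
As $1-\rho\ge\max(0,\,0.096-0.8\delta)$, we obtain
\begin{equation}\label{second}
 (1-\rho)B(M+2\rho^2N)\ge0.829N^2+1.152N+0.288-13\,\delta N^2 .
\end{equation}
Subtracting \eqref{second} from \eqref{first} gives, for $N\ge2$,
\[
 \Psi\le-0.028N^2+0.006N+0.07+42\,\delta N^2\le42\,\delta N^2 .
\]
By \eqref{last}, $U_+\ge0$. This completes the induction and the proof. \qed

\medskip\noindent{\bf Remark.}
The hypothesis $\lambda\le1$ enters Lemmas~\ref{diagonal} and \ref{minor}
through the sign of $1-\rho^2$. For $\lambda>1$ the function $h$ has a negative
constant term, and our reduction to the diagonal is no longer available.

\end{document}
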